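\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\L}{\Lambda}
\newcommand{\e}{\operatorname{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\ssup}[1]{{\scriptscriptstyle(#1)}}
\newcommand{\Ms}{\Mcal_1^{\ssup{\rm s}}(\Omega)}
\newcommand{\mi}{\rho_{\rm mi}}
\newcommand{\ma}{\rho_{\rm ma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{step}{STEP}

\begin{document}

\title[The box version of the Bose gas: a short proof]{The free energy of the box version\\ of the Bose gas: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

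\begin{abstract}
Collin, Jahnel and K\"onig introduced a lattice version of the interacting Bose gas in which deterministic boxes take the place of Brownian cycles. They expressed its canonical free energy, at every particle density, by a variational formula with a microscopic and a macroscopic part.

We give a short proof of their theorem in its full generality. The tools are the weak law of large numbers and elementary properties of the relative entropy. No large-deviation principle and no compactness argument is needed. Both bounds are obtained by placing independent copies of one finite random configuration side by side. The same argument shows that the value of the formula does not change if the macroscopic part is omitted, and that this reduced formula holds for every summable sequence of positive mark intensities.
\end{abstract}

\maketitle
\tableofcontents

\section{Unbounded marks and the free energy: our purpose}\label{sec-intro}

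\noindent In Feynman's picture \cite{F53} of the interacting Bose gas, the particles are arranged in cycles, and Bose--Einstein condensation should show up as a positive fraction of particles in cycles of diverging length. Adams, Collevecchio and K\"onig \cite{ACK11} treated the cycles as the marks of a Poisson point process. For small densities they identified the free energy as the infimum of entropy plus energy over stationary marked point processes. The obstacle at large densities is that the marks are unbounded. Particles can escape into ever larger marks, and so the particle density is only a lower semicontinuous function of the process.

Collin, Jahnel and K\"onig \cite{CJK22} overcame this obstacle in a model whose marks are boxes in $\Z^d$. Their formula holds at all densities and records the escaped particles as a separate, macroscopic part. Their proof splits the marks into small and large ones and applies a multi-type version of Sanov's theorem to an empirical measure of mesoscopic boxes. It then removes the cut-offs and the mesoscopic scale by compactness and semicontinuity arguments.

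The purpose of this paper is to prove the same theorem by much lighter means. We work with one kind of object, which we call a {\em cell}: a random configuration in a finite box whose particles keep away from the boundary. The proof consists of the following observations.
\begin{enumerate}
\item Independent copies of a cell, together with a few single particles, give a lower bound for the partition function.
\item Every candidate in the variational formula can be cut down to a cell. Its macroscopic part becomes a stack of marks of about the size of the cell.
\item Independent copies of a cell, shifted at random, form a stationary process, which is a candidate in the variational formula.
\item The finite-volume Gibbs measure, surrounded by an empty margin, is itself a cell.
\end{enumerate}
The first two give the lower bound, and the last two give the upper bound. At no stage do we take a limit of point processes, so the discontinuity of the particle density never arises.

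Section~\ref{sec-main} contains the model and the theorem. In Section~\ref{sec-discussion} we compare the two proofs and credit the ideas that we use. The complete proof is in Section~\ref{sec-proof}.

\section{The model, and the main result}\label{sec-main}

\noindent We recall the model of \cite{CJK22} in Section~\ref{sec-model} and state the variational formula in Section~\ref{sec-result}. We largely keep the notation of that paper.

\subsection{The box version of the Bose gas}\label{sec-model}

All intervals of sites are intervals of $\Z$, and a {\em box} is a product of $d$ finite intervals. For each $k\in\N$ we are given a {\em mark} $G_k\subset\Z^d$ and a number $L_k\in\N_0$ such that
\begin{equation}\label{marks}
|G_k|=k\qquad\text{and}\qquad [-L_k,L_k]^d\subset G_k\subset[-L_k-1,L_k+1]^d.
\end{equation}
In particular, $0\in G_k$ and $G_1=\{0\}$. A {\em configuration} is a sum
$$
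\omega=\sum_{x\in\Z^d}\sum_{k\in\N}\xi^{\ssup k}(x)\,\delta_{(x,G_k)},\qquad \xi^{\ssup k}(x)\in\N_0,
$$
with finitely many points at each site. A point at $x$ with mark $G_k$ contributes one {\em particle} at each site of $x+G_k$. Let $\Omega$ be the set of configurations, and $\Omega_\L$ the set of those whose points lie in $\L\subset\Z^d$. For finite $\L$, the set $\Omega_\L$ is countable. We put
$$
N_\L^{\ssup{\delta_k}}=\sum_{x\in\L}\xi^{\ssup k}(x)\qquad\text{and}\qquad N_\L^{\ssup\ell}=\sum_{k\in\N}kN_\L^{\ssup{\delta_k}}.
$$
The interaction is given by a symmetric function $v\colon\Z^d\to[0,\infty)$ with finite support. We write $\bar v=\sum_x v(x)$ and
$$
\Phi_{\L,\L'}(\omega)=\sum_{x\in\L,\,y\in\L'}\ \sum_{k,l\in\N}\xi^{\ssup k}(x)\xi^{\ssup l}(y)\sum_{i\in G_k,\,j\in G_l}v(x+i-y-j).
$$
In subscripts, $0$ stands for $\{0\}$.

Let $(q_k)_{k\in\N}$ be positive numbers with $\bar q=\sum_kq_k<\infty$. Under the reference measure $\P$, the variables $\xi^{\ssup k}(x)$ are independent and Poisson distributed with means $q_k$. For a probability measure $P$ on $\Omega$, we write $P_\L$ for the law of the points in $\L$ and $P(g)$ for the expectation of $g$. Let ${\rm Dir}_\L\subset\Omega_\L$ be the set of configurations all of whose particles lie in $\L$. The partition function with Dirichlet boundary condition is
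$$
Z_{N,\L}^{\ssup{\rm Dir}}=\E_\L\Big[\e^{-\Phi_{\L,\L}}\one\{N_\L^{\ssup\ell}=N\}\,\Big|\,{\rm Dir}_\L\Big].
$$

\subsection{Main result: the variational formula}\label{sec-result}

For probability measures on a countable set, $H(\mu|\pi)=\sum_\omega\mu(\omega)\log(\mu(\omega)/\pi(\omega))\in[0,\infty]$ is the relative entropy. Let $\Ms$ be the set of shift-invariant probability measures on $\Omega$. The entropy density of $P\in\Ms$ is
\begin{equation}\label{Idef}
I(P)=\lim_{V\uparrow\Z^d}\frac1{|V|}H(P_V|\P_V),
\end{equation}
where $V$ runs through the centred cubes. This limit exists in $[0,\infty]$, see \cite[Chapter~15]{G11} or \cite{GZ93}. For $a\in\N_0$ put
\begin{equation}\label{Xidef}
\Xi_a(P)=I(P)+P(\Phi_{0,\Z^d})+2\bar v a\,P(N_0^{\ssup\ell})+\bar v a^2 .
\end{equation}
For $m\in[0,\infty)^\N$, a probability measure $\psi$ on $\N_0$ and $\mi,\ma\geq0$, define
\begin{align*}
\varphi(m,\psi)&=\inf\Big\{\sum_{a\in\N_0}\psi(a)\,\Xi_a(P_a)\colon P_a\in\Ms,\ \sum_{a\in\N_0}\psi(a)P_a(N_0^{\ssup{\delta_k}})=m_k\ \ \forall k\Big\},\\
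\chi(\mi,\ma)&=\inf\Big\{\varphi(m,\psi)\colon \sum_{k\in\N}km_k=\mi,\ \sum_{a\in\N_0}a\psi(a)=\ma\Big\}.
\end{align*}
Terms with $\psi(a)=0$ are omitted from all sums.

\begin{theorem}\label{thm-main}
Let $\rho\in(0,\infty)$, and let $\L_N$ be boxes with $N/|\L_N|\to\rho$ whose side lengths all tend to infinity. If $q_k=\e^{o(k)}$ as $k\to\infty$, then
\begin{equation}\label{mainformula}
\lim_{N\to\infty}\frac1{|\L_N|}\log Z_{N,\L_N}^{\ssup{\rm Dir}}=-\inf_{\mi,\ma\geq0\colon\mi+\ma=\rho}\chi(\mi,\ma)=-\chi(\rho,0).
\end{equation}
Without the assumption $q_k=\e^{o(k)}$, the limit still exists and equals $-\chi(\rho,0)$.
\end{theorem}

The first equality in \eqref{mainformula} is the main theorem of \cite{CJK22}, namely Theorem~2.1, which is stated there for centred boxes of volume $N/\rho$. The second equality is their Lemma~2.3. We prove both at once and use no result of that paper.

In the formula, $\psi(a)$ is the fraction of space covered by exactly $a$ macroscopic marks, and $P_a$ describes the microscopic marks in that part of space. The sequence $m$ is determined by $\psi$ and the $P_a$, so the nested infima can be merged. The infimum in \eqref{mainformula} equals
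\begin{equation}\label{chistar}
\chi^*(\rho)=\inf\Big\{\sum_{a\in\N_0}\psi(a)\,\Xi_a(P_a)\colon \sum_{a\in\N_0}\psi(a)\big[P_a(N_0^{\ssup\ell})+a\big]=\rho\Big\},
\end{equation}
taken over all $\psi$ and all $P_0,P_1,\ldots\in\Ms$. Restricting to $\psi=\delta_0$ gives
\begin{equation}\label{chidef}
\chi(\rho):=\chi(\rho,0)=\inf\big\{\Xi_0(P)\colon P\in\Ms,\ P(N_0^{\ssup\ell})=\rho\big\}\ \geq\ \chi^*(\rho).
\end{equation}

\section{Discussion}\label{sec-discussion}

\noindent Section~\ref{sec-why} explains where the savings come from and what our proof does not give. Section~\ref{sec-literature} places the method in the literature.

\subsection{Why is the proof shorter?}\label{sec-why}

The main saving is in the upper bound. In \cite{CJK22} the limit $N\to\infty$ is taken before a stationary process is built. The particles in large marks are lost in this limit and have to be tracked separately. We build a stationary process for each fixed $N$. Then every mark is finite, however large, and the process has exactly the density of the cell from which it is made. The limit $N\to\infty$ is taken only in the argument of the convex function $\chi$. Macroscopic marks therefore play no role in the upper bound. The Dirichlet condition is what allows us to place the copies side by side.

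In the lower bound we do not divide $\L_N$ into regions according to $\psi$. Instead, each cell draws its own value of $a$ from $\psi$, and by convexity this costs no entropy. The assumption $q_k=\e^{o(k)}$ is used once, to make $a$ large marks cheap. It cannot simply be dropped from the first equality in \eqref{mainformula}. For example, let $v=0$, $q_k=\e^{-k}$ and $\rho>\sum_kkq_k$. Choosing $P_a=\P$ for all $a$ shows that $\chi^*(\rho)=0$, but the partition function decays exponentially by Chernoff's bound.

The authors of \cite{CJK22} remark that they know no direct proof of $\chi^*=\chi$, and they derive it from estimates on partition functions. The cells built in Steps~\ref{step-cut} and~\ref{step-mix} below, combined with Steps~\ref{step-tile} and~\ref{step-cont}, give a proof that involves no partition function.

Their longer argument has two by-products that ours does not give. These are the existence of a minimising pair $(m,\psi)$, and a representation of $\varphi(m,\psi)$ by constrained partition functions \cite[Lemmas~2.4 and~4.4]{CJK22}. Neither is part of Theorem~\ref{thm-main}.

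\subsection{Literature remarks}\label{sec-literature}

The individual devices in our proof are classical. Variational formulas in terms of entropy densities go back to Ruelle \cite{R67}. Repeating a finite-volume measure independently and averaging over shifts is a standard construction in this theory, see \cite{G11,GZ93}. It is also used to construct Gibbs point processes \cite{DDG12,RZ20}. It appears in \cite[Lemma~4.3]{CJK22} as well, where it is applied to near-minimisers of a mesoscopic variational problem.

Packing a large box with small boxes separated by empty corridors is the usual route to the thermodynamic limit, see \cite{R69} or \cite[Lemma~1]{D16}. The same packing is used in the lower bound of \cite{CJK22}. The change of measure in Step~\ref{step-pack} is the one from the lower bound in Cram\'er's theorem \cite{DZ98}. The idea of imitating the macroscopic part by large finite marks is taken from \cite[Section~5.2]{CJK22}, where it is carried out inside a partition function.

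Our contribution is to arrange these devices so that the large-deviation and compactness analysis becomes unnecessary. In particular, we apply the repetition directly to the canonical Gibbs measure, and we perform the imitation inside a single cell.

The closest later work that we know is by K\"onig \cite{K26}. It treats the Bose gas itself at all densities, describes the long cycles by interlacements, and also obtains a version of the formula without them. Like \cite{CJK22}, it rests on a mesoscopic decomposition and large deviations for an empirical measure. We make no claim about that model here.

\section{The variational formula via cells: proof of Theorem \ref{thm-main}}\label{sec-proof}

\noindent After some preparations in Section~\ref{sec-cells}, we prove in Sections~\ref{sec-lower} and~\ref{sec-upper}, respectively, that
\begin{align}
\liminf_{N\to\infty}\frac1{|\L_N|}\log Z_{N,\L_N}^{\ssup{\rm Dir}}&\geq-\chi^*(\rho),\label{lower}\\
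\limsup_{N\to\infty}\frac1{|\L_N|}\log Z_{N,\L_N}^{\ssup{\rm Dir}}&\leq-\chi(\rho).\label{upper}
\end{align}
Since $\chi^*(\rho)\leq\chi(\rho)$, these two bounds imply \eqref{mainformula}. The last sentence of the theorem is proved along the way.

\subsection{Preparations: weights and cells}\label{sec-cells}

For a configuration $\omega$ with finitely many points, let $n(\omega)$ be its number of particles and $u_\omega(y)$ the number of particles at the site $y$. Its total energy is $\Phi(\omega)=\sum_{y,z}v(y-z)u_\omega(y)u_\omega(z)$. If $\eta$ is a second such configuration, then expanding this quadratic form gives
\begin{equation}\label{energybound}
\Phi(\omega+\eta)\leq\Phi(\omega)+2\bar va\,n(\omega)+\bar va\,n(\eta)\qquad\text{whenever }u_\eta\leq a\text{ everywhere}.
\end{equation}

For finite $\L$, define the weights
\begin{equation}\label{nudef}
\nu_\L(\omega)=\P_\L(\omega)\,\e^{-\Phi(\omega)}=\e^{-\bar q|\L|-\Phi(\omega)}\prod_{x\in\L,\,k\in\N}\frac{q_k^{\xi^{(k)}(x)}}{\xi^{\ssup k}(x)!},\qquad\omega\in\Omega_\L.
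\end{equation}
Put $D_N=\{\omega\in{\rm Dir}_{\L_N}\colon n(\omega)=N\}$ and $\widehat Z_N=\sum_{\omega\in D_N}\nu_{\L_N}(\omega)>0$. Then $Z_{N,\L_N}^{\ssup{\rm Dir}}=\widehat Z_N/\P_{\L_N}({\rm Dir}_{\L_N})$. By dominated convergence,
$$
-\frac{\log\P_{\L_N}({\rm Dir}_{\L_N})}{|\L_N|}=\sum_{k\in\N}q_k\,\frac{\#\{x\in\L_N\colon x+G_k\not\subset\L_N\}}{|\L_N|}\longrightarrow0.
$$
Hence it suffices to prove \eqref{lower} and \eqref{upper} for $\widehat Z_N$.

We use three elementary properties of the relative entropy:
\begin{itemize}
\item[(H1)] $H(\mu|\pi)$ is convex in $\mu$.
\item[(H2)] $H(\mu|\pi)$ does not increase if $\mu$ and $\pi$ are replaced by their marginals on some of the coordinates.
\item[(H3)] $H(\mu\otimes\mu'|\pi\otimes\pi')=H(\mu|\pi)+H(\mu'|\pi')$.
\end{itemize}

Fix $r\in\N$ such that $v$ vanishes outside $[-r,r]^d$. For a box $Q$, let $Q^\circ=\{y\colon y+[-r,r]^d\subset Q\}$. A particle in $Q^\circ$ does not interact with any particle outside $Q$. A {\em cell} on $Q$ is a probability measure $\mu$ on $\Omega_Q$ under which all particles lie in $Q^\circ$ almost surely. Its {\em density} and its {\em cost} are
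\begin{equation}\label{celldef}
\sigma(\mu)=\frac{\mu(n)}{|Q|}\qquad\text{and}\qquad f(\mu)=\frac{H(\mu|\P_Q)+\mu(\Phi)}{|Q|}=\frac1{|Q|}\,\mu\Big(\log\frac{\mu}{\nu_Q}\Big)\geq0.
\end{equation}
The negative part of $\log(\mu/\nu_Q)$ is at most $\nu_Q/\mu$, whose $\mu$-expectation is at most one. So $\log(\mu/\nu_Q)$ is $\mu$-integrable if the cost is finite. Among the cells on a given box, $\sigma$ is affine, and $f$ is convex by (H1).

\subsection{Proof of the lower bound in Theorem \ref{thm-main}}\label{sec-lower}

Put $b=\lceil2\rho\rceil$ and $C=\bar q+\log b!+b|\log q_1|+\bar vb^2$, and fix $\eps\in(0,1)$.

\begin{step}\label{step-pack}
We pack $\L_N$ with copies of a cell. If $\mu$ is a cell with $f(\mu)<\infty$ and $|\sigma(\mu)-\rho|<\eps\rho$, then
\begin{equation}\label{packbound}
\liminf_{N\to\infty}\frac1{|\L_N|}\log\widehat Z_N\geq-f(\mu)-(C+1)\eps.
\end{equation}
\end{step}

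\begin{proof}
Let $Q$ be the box of $\mu$, and put $M=\lfloor(1-\eps)|\L_N|/|Q|\rfloor$. For large $N$, the box $\L_N$ contains $M$ disjoint translates of $Q$. The remaining part $R$ of $\L_N$ has volume $|R|\sim\eps|\L_N|$.

Let $\omega_1,\dots,\omega_M$ be independent with law $\mu$. Call this tuple {\em good} if
\begin{equation}\label{good}
0\leq N-\sum_{i=1}^Mn(\omega_i)\leq b|R|\qquad\text{and}\qquad\sum_{i=1}^M\log\frac{\mu(\omega_i)}{\nu_Q(\omega_i)}\leq M|Q|\big(f(\mu)+\eps\big).
\end{equation}
By the weak law of large numbers, $(N-\sum_in(\omega_i))/|R|$ converges in probability to $(\rho-(1-\eps)\sigma(\mu))/\eps$. This number lies in $(0,2\rho)$, because $|\sigma(\mu)-\rho|<\eps\rho$. The weak law also applies to the second sum in \eqref{good}, whose terms have mean $|Q|f(\mu)$. Hence the tuple is good with probability tending to one.

Given a good tuple, put $\omega_i$ into the $i$-th translate of $Q$. Supply the missing $N-\sum_in(\omega_i)$ particles by a configuration $\eta$ of points in $R$ with mark $G_1$, at most $b$ at each site. This gives an element $\omega$ of $D_N$, and different tuples give different elements. By \eqref{energybound} and \eqref{nudef}, we have $\nu_R(\eta)\geq\e^{-C|R|}$. The $M+1$ pieces of $\omega$ do not interact, so
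$$
\nu_{\L_N}(\omega)=\nu_R(\eta)\prod_{i=1}^M\nu_Q(\omega_i)\geq\e^{-C|R|-M|Q|(f(\mu)+\eps)}\prod_{i=1}^M\mu(\omega_i).
$$
Summing over the good tuples and using $M|Q|\leq|\L_N|$, we obtain
$$
\widehat Z_N\geq(1-o(1))\,\e^{-C|R|-|\L_N|(f(\mu)+\eps)},
$$
and \eqref{packbound} follows.
\end{proof}

For $K\in\N$, let $Q_K=[-L_K-1-r,L_K+1+r]^d$. By \eqref{marks}, we have $G_K\subset Q_K^\circ$ and $(2L_K+1)^d\leq K\leq|Q_K|$. Hence $L_K\to\infty$ and $K/|Q_K|\to1$ as $K\to\infty$.

\begin{step}\label{step-cut}
We cut a cell out of a stationary process. Let $a\in\N_0$, and let $P\in\Ms$ satisfy $P(N_0^{\ssup\ell})<\infty$. If $a\geq1$, assume that $q_k=\e^{o(k)}$. Then there are cells $\mu_K$ on $Q_K$ such that
\begin{equation}\label{cutbound}
\lim_{K\to\infty}\sigma(\mu_K)=P(N_0^{\ssup\ell})+a\qquad\text{and}\qquad\limsup_{K\to\infty}f(\mu_K)\leq\Xi_a(P).
\end{equation}
\end{step}

\begin{proof}
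Write $Q=Q_K$, and put
$$
S=\{(x,k)\colon k<K,\ x+G_k\subset Q^\circ\}\subset Q\times\N,\qquad s_k=\frac{\#\{x\colon(x,k)\in S\}}{|Q|}\in[0,1].
$$
For each fixed $k$, we have $s_k\to1$ as $K\to\infty$. Sample $\omega$ from $P$, and let $\omega_S$ consist of its marked points $(x,G_k)$ with $(x,k)\in S$. We define $\mu_K$ as the law of $\omega_S+a\delta_{(0,G_K)}$. This is a cell on $Q$.

{\em Density.} By stationarity and dominated convergence,
$$
\sigma(\mu_K)=\sum_{k\in\N}ks_k\,P(N_0^{\ssup{\delta_k}})+\frac{aK}{|Q|}\longrightarrow P(N_0^{\ssup\ell})+a.
$$

{\em Energy.} We have $n(\omega_S)\leq N_Q^{\ssup\ell}(\omega)$, and $\Phi(\omega_S)\leq\Phi_{Q,\Z^d}(\omega)$ since $v\geq0$. Apply \eqref{energybound} with $\eta=a\delta_{(0,G_K)}$, for which $n(\eta)=aK\leq a|Q|$. By stationarity,
$$
\frac{\mu_K(\Phi)}{|Q|}\leq P(\Phi_{0,\Z^d})+2\bar va\,P(N_0^{\ssup\ell})+\bar va^2.
$$

{\em Entropy.} The measure $\P_Q$ is a product over the coordinates $(x,k)\in Q\times\N$. Under $\mu_K$, the coordinates in $S$ have the same joint law as under $P$. By (H2), their relative entropy is at most $H(P_Q|\P_Q)$. The other coordinates are deterministic: the one at $(0,K)$ equals $a$, and the rest vanish. Their relative entropy is minus the logarithm of the Poisson probability of these values. So (H3) gives
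$$
\frac{H(\mu_K|\P_Q)}{|Q|}\leq\frac{H(P_Q|\P_Q)}{|Q|}+\sum_{k\in\N}q_k(1-s_k)+\frac{\log a!-a\log q_K}{|Q|}.
$$
As $K\to\infty$, the first term on the right tends to $I(P)$ by \eqref{Idef}. The second tends to zero by dominated convergence. The third tends to zero because $a=0$ or $\log q_K=o(K)$.

Adding the bounds for the energy and the entropy proves \eqref{cutbound}.
\end{proof}

\begin{step}\label{step-mix}
We mix over $a$ and finish the proof of \eqref{lower}.
\end{step}

Let $\psi$ and $(P_a)_a$ satisfy the constraint in \eqref{chistar}, and suppose that $F=\sum_a\psi(a)\Xi_a(P_a)$ is finite. Let $\psi_A$ be $\psi$ conditioned on $\{0,\dots,A\}$. Both series in \eqref{chistar} converge, so we can fix $A$ so large that
$$
\Big|\sum_a\psi_A(a)\big[P_a(N_0^{\ssup\ell})+a\big]-\rho\Big|<\eps\rho\qquad\text{and}\qquad\sum_a\psi_A(a)\,\Xi_a(P_a)<F+\eps.
$$
For each of the finitely many $a$ with $\psi_A(a)>0$, let $\mu_{K,a}$ be the cell on $Q_K$ that Step~\ref{step-cut} provides for $a$ and $P_a$. Consider the cell $\mu=\sum_a\psi_A(a)\mu_{K,a}$. Since $\sigma$ is affine and $f$ is convex, \eqref{cutbound} shows that, for large $K$,
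$$
|\sigma(\mu)-\rho|<\eps\rho\qquad\text{and}\qquad f(\mu)<F+\eps.
$$
Step~\ref{step-pack} now yields $\liminf_N|\L_N|^{-1}\log\widehat Z_N\geq-F-(C+2)\eps$. Letting $\eps\downarrow0$ and taking the infimum over $\psi$ and $(P_a)_a$ proves \eqref{lower}.

For $\psi=\delta_0$, the assumption $q_k=\e^{o(k)}$ was not used. So even without it, \eqref{lower} holds with $\chi(\rho)$ in place of $\chi^*(\rho)$.

\subsection{Proof of the upper bound in Theorem \ref{thm-main}}\label{sec-upper}

This section does not use the assumption $q_k=\e^{o(k)}$.

\begin{step}\label{step-tile}
We tile $\Z^d$ with copies of a cell. Every cell $\mu$ of finite density satisfies $\chi(\sigma(\mu))\leq f(\mu)$.
\end{step}

\begin{proof}
Let $Q$ be the box of $\mu$. Tile $\Z^d$ periodically with translates of $Q$, and put an independent copy of $\mu$ into each tile. Call the resulting law $\widetilde P$. With $\theta_x$ the shift that moves $x$ to the origin, define
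$$
P=\frac1{|Q|}\sum_{x\in Q}\widetilde P\circ\theta_x^{-1}.
$$
Since $\widetilde P$ is periodic, $P$ is shift-invariant. Different tiles do not interact, and therefore
$$
P(N_0^{\ssup\ell})=\frac{\widetilde P(N_Q^{\ssup\ell})}{|Q|}=\sigma(\mu)\qquad\text{and}\qquad P(\Phi_{0,\Z^d})=\frac{\widetilde P(\Phi_{Q,\Z^d})}{|Q|}=\frac{\mu(\Phi)}{|Q|}.
$$
For a centred cube $V$, let $t_V$ be the number of tiles that meet $V+Q$. Then $t_V/|V|\to1/|Q|$ as $V\uparrow\Z^d$. By (H1) and the shift invariance of $\P$, and then by (H2) and (H3),
$$
H(P_V|\P_V)\leq\frac1{|Q|}\sum_{x\in Q}H(\widetilde P_{V+x}|\P_{V+x})\leq t_V\,H(\mu|\P_Q).
$$
Hence $I(P)\leq H(\mu|\P_Q)/|Q|$. Altogether, $\chi(\sigma(\mu))\leq\Xi_0(P)\leq f(\mu)$.
\end{proof}

\begin{step}\label{step-cont}
The function $\chi$ in \eqref{chidef} is continuous on $(0,\infty)$.
\end{step}

\begin{proof}
By (H1) and \eqref{Idef}, $I$ is convex. Hence $\Xi_0$ is convex, and so is $\chi$. For $j\in\N_0$, consider the deterministic configuration with $j$ points of mark $G_1$ at every site. It shows that
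$$
0\leq\chi(j)\leq\bar q+\log j!-j\log q_1+\bar vj^2<\infty.
$$
By convexity, $\chi$ is finite on $[0,\infty)$, and therefore continuous on $(0,\infty)$.
\end{proof}

\begin{step}\label{step-gibbs}
We take the Gibbs measure as a cell and finish the proof of \eqref{upper}.
\end{step}

Let $Q=\L_N+[-r,r]^d$, so that $Q^\circ=\L_N$ and $|Q|\sim|\L_N|$. The probability measure $\mu=\one_{D_N}\nu_{\L_N}/\widehat Z_N$ is a cell on $Q$ with density $N/|Q|$. By \eqref{nudef}, the ratio $\mu/\nu_Q$ is constant on $D_N$, with value $\e^{\bar q|Q\setminus\L_N|}/\widehat Z_N$. So \eqref{celldef} and Step~\ref{step-tile} give
$$
\log\widehat Z_N=-|Q|f(\mu)+\bar q\,|Q\setminus\L_N|\leq-|Q|\,\chi\big(N/|Q|\big)+\bar q\,|Q\setminus\L_N|.
$$
Divide by $|\L_N|$ and let $N\to\infty$. Since $N/|Q|\to\rho$, Step~\ref{step-cont} yields \eqref{upper}. Together with Section~\ref{sec-lower}, this proves all assertions of Theorem~\ref{thm-main}. \qed

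\end{document}
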